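\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A pinching estimate for the inscribed radius]{A pinching estimate for the inscribed radius under mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Consider closed embedded hypersurfaces in $\mathbb{R}^{n+1}$ which move by mean curvature and satisfy $\lambda_1+\dots+\lambda_m>0$ for some $m \leq n$. Let $\mu$ be the reciprocal of the inscribed radius. We prove that $\mu \leq \lambda_m + C H^{1-\sigma}$, where $\sigma>0$ depends only on $n$. For $m=n$, this determines the inscribed radius of a mean convex flow at every point of large curvature, up to an error of lower order. For general $m$, it extends Huisken's pinching estimate from convex to $m$-convex hypersurfaces. The proof rests on a new subsolution of the linearized flow which is built from $\mu$. It does not use the classification of ancient solutions, and it gives a short proof of their rotational symmetry in all dimensions.
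\end{abstract}
\maketitle

\section{Introduction}

Let $M_t = \partial \Omega_t$, $t \in [0,T)$, be a maximal smooth solution of mean curvature flow which consists of closed embedded hypersurfaces in $\mathbb{R}^{n+1}$ with $H>0$, where $n \geq 2$. We write $\nu$ for the outward unit normal and $\lambda_1 \leq \dots \leq \lambda_n$ for the principal curvatures, and we put
\[\mu(x,t) = \sup_{x' \in M_t \setminus \{x\}} \frac{2 \, \langle x-x',\nu(x,t) \rangle}{|x-x'|^2}.\]
The largest ball in $\Omega_t$ which touches $M_t$ at $x$ has radius $\mu^{-1}$ and center $x - \mu^{-1} \nu$. We always have $\mu \geq \lambda_n$. Our main result says that this becomes an equality as the curvature grows, with a power rate. Throughout the paper,
\[\sigma = \tfrac{1}{2} \, (2n+1)^{-n}.\]

\begin{theorem}
\label{main.theorem}
Suppose that $\lambda_1+\dots+\lambda_m > 0$ on $M_0$ for some $m \in \{1,\dots,n\}$. Then
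\[\lambda_m \leq \dots \leq \lambda_n \leq \mu \leq \lambda_m + C \, H^{1-\sigma}\]
on $M_t$ for all $t \in [0,T)$, where $C$ depends only on $M_0$. In particular, every closed embedded mean convex flow satisfies $0 \leq \mu - \lambda_n \leq C \, H^{1-\sigma}$.
\end{theorem}

The next result explains the estimate. Near a point of large curvature, the centers of the inscribed balls lie almost on an affine subspace of dimension less than $m$.

\begin{theorem}
\label{main.theorem.2}
Under the assumptions of Theorem \ref{main.theorem}, there are positive constants $c$ and $C$, depending only on $M_0$, with the following property. If $x_0 \in M_{t_0}$ and $H_0 = H(x_0,t_0) \geq C$, then there is an affine subspace $\Pi$ of dimension at most $m-1$ such that
\[\text{\rm dist}(x - \mu^{-1} \nu,\Pi) \leq C \, H_0^{-1-\sigma}\]
at all points $x \in M_{t_0}$ with $|x-x_0| \leq c \, H_0^{-1}$.
\end{theorem}

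On ancient solutions the error terms disappear. We call a flow noncollapsed if $H>0$ and, for some $\alpha>0$, each point admits interior and exterior tangent balls of radius $\alpha/H$.

\begin{theorem}
\label{main.theorem.3}
Let $M_t = \partial \Omega_t$ be a smooth, properly embedded, ancient, noncollapsed flow in $\mathbb{R}^{n+1}$, and let $S^k \times \mathbb{R}^{n-k}$ be its blow-down. Then $\mu = \lambda_n = \dots = \lambda_{n-k+1}$ everywhere. Moreover, there is a fixed affine subspace $\Pi$ of dimension $n-k$ which contains the point $x - \mu^{-1} \nu$ for all $x \in M_t$ and all $t$, and $M_t$ is invariant under the rotations about $\Pi$.
\end{theorem}

We now compare these results with earlier work. For convex hypersurfaces, Huisken \cite{Huisken1} proved that $\lambda_n-\lambda_1 \leq C \, H^{1-\varepsilon}$ for some $\varepsilon>0$. Theorem \ref{main.theorem} is the analogous statement for every $m$. The known pointwise estimates in the nonconvex case have a different form. Huisken and Sinestrari \cite{HS1} showed that $\lambda_1 \geq -\delta H - C(\delta)$ for every $\delta>0$. For two-convex flows, their cylindrical estimate \cite{HS2} shows that $(\lambda_n-\lambda_2)/H$ is small at those points of large curvature where $\lambda_1/H$ is small. The bound $\mu \leq CH$ goes back to White \cite{White1}, \cite{White2}, and Andrews \cite{Andrews} proved it by the maximum principle. Brendle \cite{Brendle} improved it to $\mu \leq (1+\delta) H + C(\delta)$, and Langford \cite{Langford} obtained the constant $\frac{1}{n-m+1}+\delta$ for $m$-convex flows. The last two estimates follow from Theorem \ref{main.theorem} and \cite{HS1}. They are attained only on one cylinder, whereas Theorem \ref{main.theorem} identifies $\mu$ on necks of every type and on caps.

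The rotational symmetry in Theorem \ref{main.theorem.3} is not new. It is due to Brendle and Choi \cite{BC1}, \cite{BC2} and Angenent, Daskalopoulos and \v Se\v sum \cite{ADS} in the two-convex case; see also \cite{Zhu} and \cite{DH} for flows in $\mathbb{R}^4$. The general case is part of the classification theorem of Bamler and Lai \cite{BL}. Related decay estimates, on the part of a flow which is graphical over a cylinder, appear in \cite{BL0} and \cite{SWX}. What we add is the identification of the inscribed radius, and a power rate at every point of a flow with arbitrary mean convex initial data. We do not recover the finer parts of the classification. We also do not obtain the optimal exponent: linearizing at the sphere suggests that it is $\frac{2}{n}$.

The proof has four steps. In Section \ref{calc}, we show that $\mu \, |z|^2 - \langle z,\nu \rangle$ is a subsolution of the linearized flow, where $z$ is the position relative to an arbitrary affine subspace. The gradient term found by Brendle \cite{Brendle} has exactly the size needed for this. In Section \ref{weighted}, we prove a localized maximum principle for the linearized flow whose constants do not depend on the size of the curvature. It replaces the separate analysis of caps in earlier symmetry proofs. In Section \ref{improvement}, we show that our subsolution decays at those scales where the flow is close to a cylinder. This step is modeled on the Neck Improvement Theorem of Brendle and Choi \cite{BC1}, \cite{BC2}. In Section \ref{conclusion}, we use Huisken's monotonicity formula to find enough such scales. Theorem \ref{main.theorem.3} is proved in Section \ref{ancient}.

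\section{A differential inequality involving the function $\mu$}
\label{calc}

Let $\mathcal{L} = \frac{\partial}{\partial t} - \Delta - |A|^2$. Recall that
\[\Big ( \frac{\partial}{\partial t} - \Delta \Big ) x = 0, \qquad \mathcal{L} \nu = 0, \qquad \mathcal{L} H = 0, \qquad (\nabla_t - \Delta) A = |A|^2 A.\]
In this section, $M_t$ is a smooth, properly embedded flow with $H>0$. The function $\mu$ is continuous: the quotient which defines it extends continuously to unit tangent vectors $e$, with value $A(e,e)$, and it tends to $0$ as $|x'| \to \infty$. We say that a smooth function $\Phi$ is an upper test function for $f$ at $(\bar{x},\bar{t})$ if $\Phi = f$ at that point, and $\Phi \geq f$ at all nearby points with $t \leq \bar{t}$.

We need Brendle's inequality also at points where $\mu=\lambda_n$. For minimal hypersurfaces in spheres, such points are treated in \cite{Nifa} and \cite{OpenAI}, and we use the same idea.

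\begin{proposition}
\label{evol}
Let $\Phi$ be an upper test function for $\mu$ at $(\bar{x},\bar{t})$. Then, at that point,
\[\mathcal{L} \Phi \leq 4 \, \langle \nabla \Phi,V \rangle + 2 \, (\Phi \, |V|^2 - A(V,V))\]
for every tangent vector $V$.
\end{proposition}

\textbf{Proof.}
Assume first that $\lambda_n < \mu$ at $(\bar{x},\bar{t})$. Then the supremum defining $\mu$ is attained at a second point. In this situation, Brendle (\cite{Brendle}, Section 2) proved by a local computation at the two points that
\[\mathcal{L} \Phi \leq -\sum_{i=1}^n \frac{2}{\Phi-\lambda_i} \, (D_i \Phi)^2\]
in a principal frame. The assertion follows since $(D_i \Phi + (\Phi-\lambda_i) V_i)^2 \geq 0$.

Assume next that $\lambda_n = \mu$ at $(\bar{x},\bar{t})$. The tensor $B = \Phi \, g - A$ is nonnegative at nearby points with $t \leq \bar{t}$, and it has a unit null vector $e$ at $(\bar{x},\bar{t})$. Hence $(\nabla B)(e,e) = 0$, that is, $\nabla \Phi = (\nabla A)(e,e)$. Let $\gamma$ be the geodesic with $\gamma(0)=\bar{x}$ and $\gamma'(0)=e$. Then
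\[\frac{2 \, \langle \bar{x}-\gamma(s),\nu(\bar{x},\bar{t}) \rangle}{|\bar{x}-\gamma(s)|^2} = A(e,e) + \frac{s}{3} \, (\nabla_e A)(e,e) + O(s^2).\]
The left hand side is at most $\mu = A(e,e)$ for both signs of $s$. Therefore $D_e \Phi = (\nabla_e A)(e,e) = 0$. The Codazzi equations now give
\[(\nabla_e B)(e,V) = -(\nabla_V A)(e,e) = -\langle \nabla \Phi,V \rangle.\]
Choose a vector field $Y$ such that $Y=e$ and $\nabla_i Y = -\langle e,e_i \rangle \, V$ at $(\bar{x},\bar{t})$. Since $B(Y,Y)$ has a minimum there, and $Be=0$, we obtain
\[0 \geq \Big ( \frac{\partial}{\partial t} - \Delta \Big ) B(Y,Y) = \mathcal{L} \Phi + 4 \, (\nabla_e B)(e,V) - 2 \, B(V,V).\]
This is the desired inequality. \\

Let $\Pi$ be an affine subspace of dimension $n-k$, where $1 \leq k \leq n$. Let $Q$ be the orthogonal projection onto the $(k+1)$-dimensional space of vectors perpendicular to $\Pi$, and let $z = Q(x-p)$, where $p \in \Pi$. Thus $|z| = \text{\rm dist}(x,\Pi)$. We define
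\[G_\Pi = \mu \, |z|^2 - \langle z,\nu \rangle, \qquad R_\Pi = z \wedge Q\nu, \qquad w_\Pi = \max \{G_\Pi,|R_\Pi|\}.\]
These quantities measure the distance from the center of the inscribed ball to $\Pi$, since
\begin{equation}
\label{center}
|z|^2 \, |\mu z - Q\nu|^2 = G_\Pi^2 + |R_\Pi|^2.
\end{equation}
The components of $R_\Pi$ are the normal parts of the infinitesimal rotations about $\Pi$, so $\mathcal{L} R_\Pi = 0$. The following observation is the key to our argument. Note that no symmetry of $M_t$ is assumed.

\begin{proposition}
\label{subsolution}
Let $\Psi$ be an upper test function for $w_\Pi$ at a point where $w_\Pi>0$. Then $\mathcal{L} \Psi \leq 0$ at that point.
\end{proposition}

\textbf{Proof.}
If $w_\Pi = |R_\Pi|$ at the given point, then $\Psi$ is an upper test function for a component of $R_\Pi$, and the assertion is clear. Otherwise $\Psi$ is an upper test function for $G_\Pi$, and $z \neq 0$. We can then write $\Psi = \Phi \, |z|^2 - \langle z,\nu \rangle$, where $\Phi$ is an upper test function for $\mu$. In a principal frame, we have
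\[\Big ( \frac{\partial}{\partial t} - \Delta \Big ) |z|^2 = -2 \sum_{i=1}^n |Qe_i|^2, \qquad \mathcal{L} \langle z,\nu \rangle = -2 \sum_{i=1}^n \lambda_i \, |Qe_i|^2.\]
Consequently,
\[\mathcal{L} \Psi = |z|^2 \, \mathcal{L} \Phi - 4 \, \langle \nabla \Phi,z \rangle - 2 \sum_{i=1}^n (\Phi-\lambda_i) \, |Qe_i|^2.\]
We apply Proposition \ref{evol}, taking for $V$ the tangential part of $z/|z|^2$. The terms involving $\nabla \Phi$ cancel, and we are left with
\[\mathcal{L} \Psi \leq -2 \sum_{i=1}^n (\mu-\lambda_i) \, \Big ( |Qe_i|^2 - \frac{\langle z,Qe_i \rangle^2}{|z|^2} \Big ) \leq 0.\]
This completes the proof. \\

We will also use an identity which relates $G_\Pi$ to the principal curvatures. Suppose that $z \neq 0$. Let $v$ be a unit vector such that $Qv=v$ and $\langle v,z \rangle = 0$, and put $e = v - \langle v,\nu \rangle \, \nu$. We have $D_e R_\Pi = Qe \wedge Q\nu + z \wedge QAe$. Taking the inner product with $v \wedge z$ gives $\langle D_e R_\Pi,v \wedge z \rangle = \langle z,\nu \rangle - |z|^2 A(e,e)$. Hence
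\begin{equation}
\label{eigenvalue}
|z|^2 \, (\mu - A(e,e)) = G_\Pi + \langle D_e R_\Pi,v \wedge z \rangle.
\end{equation}

\section{A weighted maximum principle}
\label{weighted}

Fix $m \in \{1,\dots,n\}$ and $\Lambda \geq 1$. We call a smooth, properly embedded flow $M_t = \partial \Omega_t$ with $H>0$ admissible if it has the following properties:
\begin{itemize}
\item[(a)] Each point admits interior and exterior tangent balls of radius $(\Lambda H)^{-1}$, and $\lambda_1+\dots+\lambda_m \geq \Lambda^{-1} H$.
\item[(b)] $|\nabla H| + |\nabla A| \leq \Lambda H^2$ and $|\frac{\partial H}{\partial t}| + |\nabla^2 A| \leq \Lambda H^3$.
\item[(c)] $H(x,t)^{-1} \leq \Lambda \, (H(x',t)^{-1} + |x-x'|)$ for all $x,x' \in M_t$.
\item[(d)] The area of $M_t$ in any ball of radius $r$ is at most $\Lambda r^n$.
\end{itemize}

We will use three results of Haslhofer and Kleiner (\cite{HK}, Theorems 1.8, 1.12 and 1.14) on flows which are noncollapsed with a fixed constant $\alpha$.
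\begin{itemize}
\item[(i)] If the flow is defined on $[t-r^2,t]$ and $H(x,t) \leq r^{-1}$, then $|\nabla^l A| \leq C_l \, r^{-l-1}$ in the backward parabolic ball of radius $cr$ about $(x,t)$. Here $c$ and $C_l$ depend only on $n$, $\alpha$ and $l$.
\item[(ii)] A sequence of flows defined on $[-T_j,0]$, with $T_j \to \infty$, $0 \in M_0^j$ and $\sup_j H(0,0) < \infty$, subconverges smoothly, with multiplicity one, to an ancient flow with convex time slices.
\item[(iii)] Ancient noncollapsed flows are convex. A limit as in (ii) which is a shrinking self-similar solution is a static hyperplane or a round cylinder $S^k \times \mathbb{R}^{n-k}$ with $1 \leq k \leq n$.
\end{itemize}

The flow in Theorem \ref{main.theorem} is admissible, with $\Lambda$ depending only on $M_0$. Indeed, the first part of (a) is the theorem of Andrews \cite{Andrews}, and the second part follows from the maximum principle for $A$. Since $H$ is bounded from below, (i) applies for $t \geq \frac{T}{2}$ with $r$ equal to a small multiple of $H^{-1}$. This gives (b). It also shows that either $|x-x'| \geq c \, H(x,t)^{-1}$ or $H(x',t) \leq C \, H(x,t)$, which gives (c). For $t \leq \frac{T}{2}$, both properties hold by compactness. Finally, (d) follows from the monotonicity formula \cite{Huisken2}. The flow in Theorem \ref{main.theorem.3} is admissible with $m=n$, by (i) and convexity.

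From now on, all flows are admissible, and $c$ and $C$ denote positive constants which depend only on $n$ and $\Lambda$. We fix a point $x_0 \in M_{t_0}$. If the flow is defined on $[t_0-r^2,t_0]$, we put
\[E(\Pi,r) = r^{-2} \sup_{M_{t_0-r^2}} e^{-\frac{|x-x_0|}{r}} \, \frac{w_\Pi}{H}.\]
This quantity is invariant under scaling. It is finite: by (a) and (c), the function $w_\Pi/H$ grows at most quadratically in $x$, uniformly on compact time intervals.

\begin{proposition}
\label{maximum.principle}
For $t \in [t_0-r^2,t_0]$ and $x \in M_t$, we have
\[w_\Pi(x,t) \leq C \, r^2 \, E(\Pi,r) \, e^{\frac{|x-x_0|}{r}} \, H(x,t).\]
\end{proposition}

\textbf{Proof.}
We may assume that $r=1$ and $(x_0,t_0)=(0,0)$. Let
\[\mathcal{D} = \frac{\partial}{\partial t} - \Delta - 2 \, \Big \langle \frac{\nabla H}{H},\nabla \, \cdot \, \Big \rangle,\]
so that $\mathcal{L}(Hf) = H \, \mathcal{D} f$. The function $\chi = (1+|x|^2)^{\frac{1}{2}}$ satisfies $|\nabla \chi| \leq 1$ and
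\[\mathcal{D} \chi \geq -n - 2\Lambda H.\]
The last term is unbounded. We cancel it by adding a bounded function of $H$. The function $s = H^{-1}$ satisfies $|\nabla s| \leq \Lambda$ and $\mathcal{D} s = -|A|^2/H \leq -H/n$. Using the inequality $(1+s)^{-2} \geq 1-2s$, we obtain
\[\mathcal{D} \Big ( \frac{1}{1+s} \Big ) \geq \frac{H}{n \, (1+s)^2} - 2\Lambda^2 \geq \frac{H}{n} - \frac{2}{n} - 2\Lambda^2.\]
Hence the function $\varphi = \chi + \frac{2n\Lambda}{1+s}$ satisfies $\mathcal{D} \varphi \geq -C$ and $|\nabla \varphi| \leq C$. If $K = K(n,\Lambda)$ is large, then the function $W = e^{\varphi + K(t+1)}$ satisfies
\[\mathcal{D} W = (\mathcal{D} \varphi + K - |\nabla \varphi|^2) \, W > 0,\]
and $e^{|x|} \leq W \leq C \, e^{|x|}$ for $t \in [-1,0]$.

The quotient $w_\Pi/(HW)$ tends to $0$ at spatial infinity, so it attains its maximum $\kappa$ over the time interval $[-1,0]$. Suppose that $\kappa>0$ and that the maximum is attained at a time $t>-1$. Then $\kappa HW$ is an upper test function for $w_\Pi$ with $\mathcal{L}(\kappa HW)>0$, contrary to Proposition \ref{subsolution}. Thus $\kappa \leq E(\Pi,1)$, and the assertion follows. \\

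\begin{corollary}
\label{crude}
If $0 < r' \leq r$, then $E(\Pi,r') \leq C \, (r/r')^2 \, E(\Pi,r)$.
\end{corollary}

\section{Improvement at cylindrical scales}
\label{improvement}

Given $\Pi$, we use coordinates $(z,y) \in \mathbb{R}^{k+1} \times \mathbb{R}^{n-k}$ in which $\Pi = \{z=0\}$, and we put $\omega = z/|z| \in S^k$. On a graph $|z| = u(\omega,y)$, we have
\begin{equation}
\label{graph}
R_\Pi = -\frac{\omega \wedge \nabla_\omega u}{\sqrt{1 + u^{-2} \, |\nabla_\omega u|^2 + |\nabla_y u|^2}}.
\end{equation}
We denote by $\bar{u}(y)$ the mean value of $u(\cdot,y)$ over $S^k$.

\begin{proposition}
\label{neck}
Suppose that the part of $M_t$ in $\{|z| \leq 10s, \, |y| \leq 10s\}$ is a graph $|z| = u(\omega,y)$ over $S^k \times \{|y| \leq 10s\}$. Let $\|f\| = \sum_{i=0}^2 s^i \sup |\nabla^i f|$, computed on this piece of the cylinder of radius $s$. If $\|u-s\| \leq c \, s$, then $w_\Pi \leq C \, \|u-\bar{u}\|$ at each point of the graph with $y=0$.
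\end{proposition}

\textbf{Proof.}
We may assume that $s=1$. Let $\eta = \|u-\bar{u}\|$. By (\ref{graph}), we have $|R_\Pi| \leq C\eta$. It remains to estimate $G_\Pi$. Let $F = (u \, \omega,y)$ and $\bar{F} = (\bar{u} \, \omega,y)$, and fix a point $p = (\omega_0,0)$. Put
\[f = 2 \, \langle F(p)-F,\nu(p) \rangle, \qquad h = |F(p)-F|^2,\]
and define $\bar{f}$ and $\bar{h}$ in the same way, using $\bar{F}$ and its normal $\bar{\nu}$. These four functions vanish at $p$, together with their first derivatives. The differences $f-\bar{f}$ and $h-\bar{h}$ have $C^2$-norm at most $C\eta$. Moreover, $h$ and $\bar{h}$ are bounded from below by a multiple of the squared distance from $p$. Therefore,
\begin{equation}
\label{quotient}
\Big | \frac{f}{h} - \frac{\bar{f}}{\bar{h}} \Big | \leq C\eta.
\end{equation}

Let $\bar{\kappa} = \bar{u}(0)^{-1} \, (1+|\nabla \bar{u}(0)|^2)^{-\frac{1}{2}}$. The point $q = \bar{F}(p) - \bar{\kappa}^{-1} \bar{\nu}(p)$ lies on $\Pi$, and
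\[|\bar{F}-q|^2 = \bar{u}(y)^2 + |y - \bar{u}(0) \, \nabla \bar{u}(0)|^2.\]
Since $\bar{u}$ is close to $1$ in $C^2$, this is a convex function of $y$. It has a critical point at $y=0$. Hence $|\bar{F}-q| \geq \bar{\kappa}^{-1}$, which means that $\bar{f} \leq \bar{\kappa} \, \bar{h}$.

The points of $M_t$ outside the graph have distance at least $8$ from $F(p)$, so they contribute at most $\frac{1}{4} < \bar{\kappa}$ to the supremum defining $\mu$. In view of (\ref{quotient}), we conclude that $\mu \leq \bar{\kappa} + C\eta$ at $F(p)$. Since $\langle z,\nu \rangle/|z|^2$ differs from $\bar{\kappa}$ by at most $C\eta$ at that point, we obtain $G_\Pi \leq C\eta$. \\

We say that the flow is $\delta$-cylindrical of type $k$ at scale $r$ if, in the ball of radius $\delta^{-1}$ and for $t \in [-1,-\delta]$, the rescaled flow $r^{-1} (M_{t_0+r^2 t} - x_0)$ is a single normal graph over a rotated copy of $S^k(\sqrt{-2kt}) \times \mathbb{R}^{n-k}$, with $C^{[1/\delta]}$-norm at most $\delta$.

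\begin{proposition}
\label{decay}
There are constants $\theta \in (0,\frac{1}{2})$ and $\varepsilon>0$, depending only on $n$ and $\Lambda$, with the following property. Suppose that the flow is $\varepsilon$-cylindrical of type $k$ at scale $r$, that $\Pi$ has dimension $n-k$, and that $E(\Pi,r) \leq \varepsilon$. Then there is an affine subspace $\Pi'$ of the same dimension such that
\[E(\Pi',\theta r) \leq \theta^{\frac{1}{n}} \, E(\Pi,r).\]
\end{proposition}

\textbf{Proof.}
We normalize so that $r=1$ and $(x_0,t_0)=(0,0)$. The number $\theta$ will be specified at the end, and the constants $C$ below are independent of it. Suppose that no $\varepsilon$ works for this $\theta$. Then there are counterexamples $(M_t^j,\Pi_j)$, with a fixed $k$, such that $E_j = E(\Pi_j,1) \to 0$. After rotating, the flows $M_t^j$ converge smoothly on compact subsets of $\mathbb{R}^{n+1} \times [-1,0)$ to the shrinking cylinders with axis $\Pi_\infty = \{0\} \times \mathbb{R}^{n-k}$. Corollary \ref{crude} shows that $E_j > 0$. \\

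\textit{Step 1: The subspaces $\Pi_j$ converge to $\Pi_\infty$.} On compact subsets of the slice $t=-1$, we have $\lambda_n \, |z|^2 - |z| \leq G_{\Pi_j} \leq o(1)$ and $\lambda_n \to (2k)^{-\frac{1}{2}}$. Hence the sequence $\Pi_j$ stays at bounded distance from the origin, and the entire cylinder of radius $\sqrt{2k}$ lies within distance $\sqrt{2k}$ of any subsequential limit. The only subspace of dimension $n-k$ with this property is $\Pi_\infty$. After rotating slightly, we may assume that $\Pi_j$ is parallel to $\Pi_\infty$. \\

\textit{Step 2: The linear limit.} By Proposition \ref{maximum.principle}, we have
\begin{equation}
\label{global}
w_{\Pi_j} \leq C \, E_j \, e^{|x|} \, H
\end{equation}
for $t \in [-1,0]$. Since $\mathcal{L} R_{\Pi_j} = 0$, a subsequence of $E_j^{-1} R_{\Pi_j}$ converges smoothly on compact subsets of $\{-1<t<0\}$. On such sets, we write $M_t^j$ as a graph $|z| = u_j(\omega,y,t)$ relative to $\Pi_j$. By (\ref{graph}), the functions $E_j^{-1} (u_j-\bar{u}_j)$ converge smoothly to a function $\zeta(\omega,y,t)$ with mean value zero over each sphere, and
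\[E_j^{-1} R_{\Pi_j} \to -\omega \wedge \nabla_\omega \zeta.\]
On the limiting cylinders, the operator $\mathcal{L}$ commutes with rotations of $S^k$. Thus $\mathcal{L} \zeta$ is independent of $\omega$. Its mean value is zero, so it vanishes:
\[\frac{\partial \zeta}{\partial t} = \Delta_y \zeta + \frac{\Delta_\omega \zeta + k \zeta}{-2kt}.\]
Moreover, (\ref{global}) implies $|\zeta| \leq C \, (-t)^{-\frac{1}{2}} \, e^{|y|}$.

We write $\zeta = \langle a(y,t),\omega \rangle + \xi$, where $\xi$ involves only spherical harmonics of degree at least $2$. The function $a$ solves the heat equation, so we can represent it by the heat kernel, starting at time $-\frac{3}{4}$. Hence $a$ extends smoothly to $t=0$, and its derivatives of order at most $2$ are bounded by $C \, e^{|y|}$ for $t \in [-\frac{1}{2},0]$. Let $\ell(y) = a(0,0) + D_y a(0,0) \, y$. The coefficients of $\ell$ are bounded by $C$.

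The eigenvalues of $-\Delta_\omega$ on harmonics of degree at least $2$ are at least $2k+2$. Therefore, the function $U = \int_{S^k} \xi^2$ satisfies
\[\frac{\partial U}{\partial t} \leq \Delta_y U - \Big ( 1+\frac{2}{k} \Big ) \, \frac{U}{-t}.\]
The maximum principle gives $U \leq C \, (-t)^{1+\frac{2}{k}} \, e^{2|y|}$ for $t \in [-\frac{1}{2},0)$. We now apply interior estimates at scale $\theta$ to $\xi$, and Taylor's formula to $a$. Since $\frac{2}{n} \leq \min \{1,\frac{2}{k}\}$, the function $\zeta' = \zeta - \langle \ell(y),\omega \rangle$ satisfies
\begin{equation}
\label{linear}
\sum_{i=0}^2 \theta^i \, |\nabla^i \zeta'| \leq C \, (|y|^2 + \theta^{1+\frac{2}{n}}) \, e^{|y|}
\end{equation}
on the cylinder at time $-\theta^2$. \\

\textit{Step 3: The new subspace.} In the coordinates adapted to $\Pi_j$, let $\Pi_j' = \{z = E_j \, \ell(y)\}$. The expression $R_\Pi$ is a smooth function of $\Pi$, $x$ and $\nu$. At a point where $\nu=\omega$, its derivative along the family of subspaces $\{z = \tau \, \ell(y)\}$ at $\tau=0$ equals $\omega \wedge \ell(y)$. Hence
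\[E_j^{-1} R_{\Pi_j'} \to -\omega \wedge \nabla_\omega \zeta'\]
smoothly on compact sets. Let $u_j'$ be the graph function of $M_t^j$ relative to $\Pi_j'$. Using (\ref{graph}) again, we see that $E_j^{-1} (u_j'-\bar{u}_j') \to \zeta'$ smoothly on compact sets.

At time $-\theta^2$, the limiting cylinder has $H = \sqrt{k/2} \; \theta^{-1}$. Proposition \ref{neck} and (\ref{linear}) therefore give
\[\limsup_{j \to \infty} \, \theta^{-2} \, e^{-\frac{|x|}{\theta}} \, \frac{w_{\Pi_j'}}{E_j H} \leq C \, \theta^{-1} \, (|y|^2 + \theta^{1+\frac{2}{n}}) \, e^{-\frac{|y|}{2\theta}} \leq C \, \theta^{\frac{2}{n}},\]
uniformly on compact subsets of the slice $t=-\theta^2$.

It remains to control the rest of this slice. By the definition of $w_\Pi$, we have
\[w_{\Pi_j'} \leq w_{\Pi_j} + C \, E_j \, \big ( \mu \, (1+|x|)^2 + 1+|x| \big ).\]
By (a) and (c), we have $\mu \leq \Lambda H$ and $H^{-1} \leq C \, (1+|x|)$ on the slice. Together with (\ref{global}), this gives $w_{\Pi_j'} \leq C \, E_j \, e^{|x|} \, H$ on the whole slice. Since $\theta<\frac{1}{2}$, the region $\{|x| \geq L\}$ contributes at most $C \, \theta^{-2} \, e^{-L} \, E_j$ to $E(\Pi_j',\theta)$. As $L$ is arbitrary, we conclude that
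\[\limsup_{j \to \infty} E_j^{-1} \, E(\Pi_j',\theta) \leq C \, \theta^{\frac{2}{n}}.\]
If $\theta$ is chosen so that $C \, \theta^{\frac{2}{n}} < \theta^{\frac{1}{n}}$, this is a contradiction. \\

\begin{corollary}
\label{iteration}
There is a constant $\delta_0 = \delta_0(n,\Lambda) > 0$ with the following property. Suppose that the flow is $\delta_0$-cylindrical of type $k$ at every scale in $[r_1,r_2]$. Then $n-k \leq m-1$, and there is an affine subspace $\Pi$ of dimension $n-k$ such that $E(\Pi,r_1) \leq C \, (r_1/r_2)^{\frac{1}{n}}$.
\end{corollary}

\textbf{Proof.}
If $\delta_0$ is small, then (a) forces $n-k \leq m-1$. Normalize so that $r_2=1$ and $(x_0,t_0)=(0,0)$, and let $\Pi_0$ be the axis of the approximating cylinder at this scale. At time $-1$, the function $w_{\Pi_0}/H$ is small on a large ball by Proposition \ref{neck}, and it is at most $C \, (1+|x|)^2$ everywhere by (a) and (c). Hence $E(\Pi_0,1) \leq \varepsilon$ if $\delta_0 \leq \varepsilon$ is small enough. We apply Proposition \ref{decay} repeatedly until we reach a scale in $[r_1,\theta^{-1} r_1)$, and then use Corollary \ref{crude}.

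\section{Proof of Theorem \ref{main.theorem} and Theorem \ref{main.theorem.2}}
\label{conclusion}

Suppose that the flow is defined on $[t_0-r_0^2,t_0]$, and let $r_* = H(x_0,t_0)^{-1}$. For $0<r \leq r_0$, we put
\[\Theta(r) = \int_{M_{t_0-r^2}} (4\pi r^2)^{-\frac{n}{2}} \, e^{-\frac{|x-x_0|^2}{4r^2}}.\]
By Huisken's monotonicity formula \cite{Huisken2} and (d), the function $\Theta$ is nondecreasing, and $1 \leq \Theta \leq C$. Let $\Theta_k$ be the Gaussian density of $S^k \times \mathbb{R}^{n-k}$. Stone \cite{Stone} showed that $\Theta_1 > \dots > \Theta_n > 1$.

\begin{proposition}
\label{scales}
Given $\delta>0$, there is a constant $N = N(n,\Lambda,\delta) \geq \delta^{-1}$ with the following property. If $r_* \leq r \leq N^{-1} r_0$ and $\Theta(Nr) - \Theta(N^{-1} r) \leq N^{-1}$, then there is an integer $k$ such that the flow is $\delta$-cylindrical of type $k$ at scale $r$ and $|\Theta(r)-\Theta_k| \leq \delta$.
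\end{proposition}

\textbf{Proof.}
Consider a sequence of counterexamples with $N \to \infty$, normalized so that $r=1$ and $(x_0,t_0)=(0,0)$. Then $H(0,0) \geq 1$. By the monotonicity formula, the Gaussian integral of $(H + \frac{\langle x,\nu \rangle}{2t})^2$ over any compact time interval in $(-\infty,0)$ tends to $0$.

Fix $\tau>0$. Since $\Theta \geq 1$, it follows from (d) that the ball of radius $C\sqrt{\tau}$ carries Gaussian area at least $\frac{1}{2}$ at each time in $[-2\tau,-\tau]$. So, far out in the sequence, this region of spacetime contains a point where $H \leq C \, \tau^{-\frac{1}{2}}$. We apply (ii) at these points, let $\tau \to 0$, and pass to a diagonal subsequence. The flows then converge smoothly for $t<0$ to a shrinking self-similar solution. By (d), the numbers $\Theta(1)$ converge to its density.

Suppose that the limit is a hyperplane. Then there is a bounded sequence of points at time $-1$ where $H \to 0$. We follow these points along the flow. By (b), we obtain a bounded sequence of points at time $0$ where $H \to 0$. Since $H(0,0) \geq 1$, this contradicts (c). By (iii), the limit is a cylinder, and the assertion follows. \\

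\begin{proposition}
\label{curvature.scale}
If $r_0 \geq C \, r_*$, then there is an affine subspace $\Pi$ of dimension at most $m-1$ such that $E(\Pi,r_*) \leq C \, (r_*/r_0)^{4\sigma}$.
\end{proposition}

\textbf{Proof.}
We may assume that $4\delta_0 < |\Theta_k-\Theta_l|$ for $k \neq l$. Let $N$ be the constant of Proposition \ref{scales} for $\delta=\delta_0$. For $k=1,\dots,n$, let
\[I_k = \Big \{ r \in [r_*,r_0]: |\Theta(r)-\Theta_k| \leq \frac{1}{2N} \Big \}.\]
These are disjoint intervals, some of which may be empty, and $I_l$ lies to the left of $I_k$ if $l>k$. Let $L_k$ be the length of $I_k$ with respect to the measure $\frac{dr}{r}$.

We claim that the complement of $I_1 \cup \dots \cup I_n$ in $[r_*,r_0]$ has measure at most $C$. Let $N_1$ be the constant of Proposition \ref{scales} for $\delta = \frac{1}{2N}$. Each point $r \leq N_1^{-1} r_0$ of the complement satisfies $\Theta(N_1 r) - \Theta(N_1^{-1} r) > N_1^{-1}$. The claim now follows from the inequality
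\[\int_0^{N_1^{-1} r_0} \big ( \Theta(N_1 r) - \Theta(N_1^{-1} r) \big ) \, \frac{dr}{r} \leq 2 \, \Theta(r_0) \, \log N_1.\]

Suppose that $I_k = [a,b]$ and $L_k \geq 2 \log N$. By Proposition \ref{scales}, the flow is $\delta_0$-cylindrical at each scale in $[Na,N^{-1} b]$, and our choice of $\delta_0$ ensures that the type is $k$. Corollary \ref{iteration} gives a subspace $\Pi$ of dimension $n-k \leq m-1$ such that $E(\Pi,Na) \leq C \, e^{-L_k/n}$. By the claim, we have $\log(a/r_*) \leq \sum_{l>k} L_l + C$. Hence Corollary \ref{crude} implies
\begin{equation}
\label{choice}
E(\Pi,r_*) \leq C \, e^{-D_k}, \qquad D_k = \frac{1}{n} \, L_k - 2 \sum_{l>k} L_l.
\end{equation}

It remains to choose $k$. Let $D = \max_k D_k \geq D_n \geq 0$. For each $k$, we have
\[\sum_{l \geq k} L_l \leq (2n+1) \sum_{l>k} L_l + nD.\]
By induction, $\sum_{l=1}^n L_l \leq \frac{1}{2} \, (2n+1)^n \, D$. Therefore, $D \geq 4\sigma \, \log(r_0/r_*) - C$. We choose $k$ so that $D_k=D$. If $r_0/r_*$ is large, then $L_k \geq nD \geq 2 \log N$, so (\ref{choice}) applies and proves the assertion. \\

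Finally, we convert the bound for $E$ into pointwise information.

\begin{proposition}
\label{pointwise}
Suppose that $r_*=1 \leq r_0$, that $\Pi$ has dimension $n-k$ with $k \geq 1$, and that $E(\Pi,1) \leq \eta$, where $0<\eta \leq c$. Then
\[\mu - \lambda_{n-k+1} + \text{\rm dist}(x-\mu^{-1} \nu,\Pi) \leq C \, \eta^{\frac{1}{3}}\]
at all points $x \in M_{t_0}$ with $|x-x_0| \leq c$.
\end{proposition}

\textbf{Proof.}
By (a), (b) and (c), there is a backward parabolic neighborhood of $(x_0,t_0)$, of uniform size, in which the flow is a single graph, $c \leq H \leq C$, and $|A|+|\nabla A|+|\nabla^2 A| \leq C$. Proposition \ref{maximum.principle} gives $w_\Pi \leq C\eta$ there. Since $\mu \geq c$, the bound for $G_\Pi$ implies $|z| \leq C$. Interior estimates for the equation $\mathcal{L} R_\Pi = 0$ give $|\nabla R_\Pi| \leq C\eta$ in a smaller neighborhood. From now on, we work in the slice $t=t_0$ of that neighborhood.

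Consider first a point where $|z| \geq \eta^{\frac{1}{3}}$. Let $v$ and $e$ be as in (\ref{eigenvalue}). Since $A(e,e) \leq \mu$, that identity gives $G_\Pi \geq -C\eta$. Hence $|\mu z - Q\nu| \leq C \, \eta^{\frac{2}{3}}$ by (\ref{center}). The same identity gives
\[A(e,e) \geq \mu - C \, \eta^{\frac{1}{3}} > 0.\]
Here $v$ ranges over the unit sphere of a $k$-dimensional space. In particular, the linear map $v \mapsto e$ is injective on that space. Since $|e| \leq 1$, the min-max characterization of eigenvalues gives $\lambda_{n-k+1} \geq \mu - C \, \eta^{\frac{1}{3}}$. As $\text{\rm dist}(x-\mu^{-1} \nu,\Pi) = \mu^{-1} \, |\mu z - Q\nu|$, the assertion holds at such a point.

Since $k \geq 1$, each tangent space contains a unit vector perpendicular to $\Pi$. Following a geodesic in this direction or in the opposite one, we see that each point lies within distance $2\eta^{\frac{1}{3}}$ of a point where $|z| \geq \eta^{\frac{1}{3}}$. So it suffices to check that $\nu$, $\lambda_{n-k+1}$ and $\mu$ are uniformly Lipschitz near $x_0$. This is clear for $\nu$ and $\lambda_{n-k+1}$. In the quotient defining $\mu$, we keep $x'$ fixed when it has a definite distance from $x$. Otherwise, we translate $x$ and $x'$ by the same vector in the graph coordinates. Since the graph is bounded in $C^3$, the argument leading to (\ref{quotient}) shows that the quotient changes by at most $C$ times the length of that vector. This completes the proof. \\

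We now consider the flow in Theorem \ref{main.theorem}. Let $x_0 \in M_{t_0}$ be a point where $H_0 = H(x_0,t_0)$ is large. Then $t_0 \geq \frac{T}{2}$, so we may take $r_0 = \sqrt{T/2}$. Proposition \ref{curvature.scale} gives a subspace $\Pi$ of dimension $n-k \leq m-1$ such that $E(\Pi,H_0^{-1}) \leq C \, H_0^{-4\sigma}$, where $C$ now depends on $M_0$. We rescale by the factor $H_0$ and apply Proposition \ref{pointwise}. Since $\lambda_{n-k+1} \leq \lambda_m$, we obtain
\[H_0^{-1} \, (\mu-\lambda_m) + H_0 \, \text{\rm dist}(x-\mu^{-1} \nu,\Pi) \leq C \, H_0^{-\sigma}\]
at all points $x \in M_{t_0}$ with $|x-x_0| \leq c \, H_0^{-1}$. This proves Theorem \ref{main.theorem.2}. It also proves Theorem \ref{main.theorem} at points where $H$ is large. At the remaining points, Theorem \ref{main.theorem} follows from the inequality $\mu-\lambda_m \leq 2\Lambda H$.

\section{Proof of Theorem \ref{main.theorem.3}}
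\label{ancient}

Fix a point $x_0 \in M_{t_0}$. The function $\Theta(r)$ has a finite limit as $r \to \infty$. By Proposition \ref{scales}, the flow is $\delta_0$-cylindrical at all sufficiently large scales, and the type $k$ is that of the blow-down.

Let $r$ be such a scale. Applying Corollary \ref{iteration} on the intervals $[r,jr]$, we obtain subspaces $\Pi_j$ of dimension $n-k$ such that $E(\Pi_j,r) \to 0$. Since $G_{\Pi_j} \geq \mu \, |z|^2 - |z|$, these subspaces stay at bounded distance from $x_0$. A subsequence converges to a subspace $\Pi^r$ such that $w_{\Pi^r} = 0$ on $M_{t_0-r^2}$. By Proposition \ref{maximum.principle}, the function $w_{\Pi^r}$ vanishes at all later times. In particular, $\text{\rm dist}(x_0,\Pi^r) \leq \mu(x_0,t_0)^{-1}$. Letting $r \to \infty$ along a suitable sequence, we obtain a subspace $\Pi$ such that $w_\Pi$ vanishes on the entire flow.

Thus $R_\Pi = 0$ and $G_\Pi \leq 0$. The first statement says that $M_t$ is invariant under the rotations about $\Pi$. At points where $z \neq 0$, the identity (\ref{eigenvalue}) gives
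\[0 \leq |z|^2 \, (\mu-A(e,e)) = G_\Pi \leq 0.\]
Hence $G_\Pi=0$ and $\lambda_{n-k+1} = \mu$ at these points, and (\ref{center}) shows that $x-\mu^{-1} \nu \in \Pi$. Since $\Pi$ has codimension at least $2$, the points with $z \neq 0$ are dense in $M_t$. Theorem \ref{main.theorem.3} follows by continuity.

\end{document}
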